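\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\textsc{Theta Quotients and Umbral Moonshine Modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach free field vertex operator superalgebras to ten Niemeier root systems, and prove that the graded traces on their canonically twisted modules are meromorphic Jacobi forms whose finite parts are the umbral McKay--Thompson series. This solves the module problem in eight of the twelve cases that were open, including $A_4^6$ with its full umbral group. We also prove that the other four cases admit no construction of the same type.
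\end{abstract}

\tableofcontents

\section{Introduction}

Umbral moonshine \cite{UM,MUM} assigns to each of the 23 Niemeier root systems $X$ a finite group $G^X$, and a vector-valued mock modular form $H^X_g$ for each $g\in G^X$. These functions are known to be the graded characters of a $G^X$-module \cite{Gan,DGO}. The proofs proceed by computing multiplicities, and the module problem asks for a construction.

To our knowledge eleven cases have been settled. Duncan--Harvey \cite{DH} treated $E_8^3$ using cone vertex algebras. Duncan--O'Desky \cite{DO} proposed to realise instead a meromorphic Jacobi form whose finite part encodes $H^X_g$. They did so with free fields for $A_6^4$ and $A_{12}^2$, and for a maximal subgroup of $G^X$ when $X$ is $A_3^8$ or $A_4^6$. Cheng--Duncan \cite{CD} extended this method to $D_6^4$, $D_8^3$, $D_{12}^2$ and $D_{24}$. Anagiannis--Cheng--Harrison \cite{ACH} obtained the module for $D_4^6$, and Cheng--Sgroi \cite{CS} those for $A_7^2D_5^2$, $A_{11}D_7E_6$ and $A_{15}D_9$. In addition, \cite{ACH} indicates how the functions for several more root systems, among them $A_5^4D_4$, $A_{17}E_7$ and $D_{10}E_7^2$, can be recovered from partition functions. Certain subgroups of $M_{24}$ are treated in \cite{Ben}.

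Our main result, Theorem \ref{thm:main}, solves the problem, in the sense of \cite{CD} and for the full umbral group, in the eight further cases
\[
A_4^6,\quad A_5^4D_4,\quad A_8^3,\quad A_9^2D_6,\quad A_{17}E_7,\quad A_{24},\quad D_{10}E_7^2,\quad D_{16}E_8 .
\]
It also gives free field constructions for $A_{11}D_7E_6$ and $A_{15}D_9$. The number of solved cases thus becomes nineteen.

The algebras and trace functions are of the kind introduced in \cite{DO}, with three differences in how they are used. First, we leave the polar part unspecified. The meromorphic form was already changed in \cite{CD}, and here we allow poles at arbitrary torsion points. For example, the umbral form for $A_{24}$ turns out to be the finite part of
\[
-2\eta(\tau)^3\frac{\theta(\tau,6z)\theta(\tau,8z)}{\theta(\tau,3z)\theta(\tau,4z)\theta(\tau,5z)} .
\]
Second, we allow bosons and fermions of equal charge to carry different representations. This is what accommodates the elements of order $5$ for $A_4^6$, and those of order $3$ for $A_8^3$. Third, we identify our functions mostly by their growth at cusps, so that product formulas need not be known beforehand.

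One would like to have such a construction for all 23 root systems. Theorem \ref{thm:nogo} shows that there is none for the four that are left, namely $A_1^{24}$, $A_2^{12}$, $A_3^8$ and $E_6^4$. The module problem for these four remains open.

In \S\ref{sec:forms} we study finite parts of theta quotients and collect the properties of the $H^X_g$ that we need. The modules are constructed in \S\ref{sec:mod}, and the obstructions are established in \S\ref{sec:nogo}. We close in \S\ref{sec:disc} with some comments on the constructions.

\section{Theta Quotients and Mock Jacobi Forms}\label{sec:forms}

\subsection{Finite Parts}\label{sec:fin}

Put $\ex(x):=e^{2\pi ix}$, $q:=\ex(\tau)$ and $y:=\ex(z)$. For a positive integer $m$ define
\[
\theta_{m,r}:=\sum_{k\equiv r\,(2m)}y^kq^{\frac{k^2}{4m}},\qquad
S_{m,r}:=\sum_{k\equiv r\,(2m)}kq^{\frac{k^2}{4m}},\qquad
\mu_m:=\sum_{k\in\ZZ}y^{2mk}q^{mk^2}\frac{yq^k+1}{yq^k-1}.
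\]
We write $|\gamma$ for the weight $1$, index $m$ action of $\gamma\in\SL_2(\ZZ)$.

Let $\psi(\tau,z)$ be a meromorphic function that obeys the index $m$ elliptic transformation law and has only simple poles, located at torsion points $z_s=\alpha\tau+\beta$ with $s=(\alpha,\beta)$. We refer to $D_s:=2\pi i\ex(m\alpha z_s)\operatorname{Res}_{z=z_s}\psi$ as the \emph{residues} of $\psi$. The \emph{finite part} of $\psi$ is $\psi^F:=\sum_{r\bmod 2m}h_r\theta_{m,r}$, where
\begin{equation}\label{eq:hr}
h_r(\tau):=q^{\frac{r^2}{4m}}\int_{\RR/\ZZ}\psi\left(\tau,x-\tfrac{r}{2m}\tau\right)\ex(-rx)\,dx .
\end{equation}
If the path meets poles, one averages over the paths just above and just below them. The \emph{polar part} is $\psi-\psi^F$.

We use the following facts from \cite[Ch.~3]{Zw} and \cite[\S8]{DMZ}. The residue of $\psi|\gamma$ at $s\gamma$ is $D_s(\gamma\tau)$. If the residues are constant then $(h_r)$ has a harmonic completion $(\hat h_r)$, whose shadow is a cusp form of weight $\frac32$. The map $\psi\mapsto\sum\hat h_r\theta_{m,r}$ commutes with $|\gamma$ for every $\gamma\in\SL_2(\ZZ)$. The shadow is a sum of contributions from the individual poles. A pole with $2s\in\ZZ^2$ contributes a multiple of $S_{m,r+2m\alpha}$ to the $r$th component, and the multiple depends on $r$ only through its parity. We normalise shadows as in \cite{MUM}, so that the polar part $-\mu_m$ corresponds to $(S_{m,r})$.

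\subsection{Theta Quotients}

Let $\eta$ be the Dedekind eta function, and set
\[
\theta(\tau,z):=q^{\frac18}y^{\frac12}\prod_{k>0}(1-y^{-1}q^{k-1})(1-yq^k)(1-q^k).
\]
Let $G$ be a finite group with a central element $\zeta$ satisfying $\zeta^2=e$. A \emph{datum} of index $m$ is a family of $G$-modules $B_n,F_n$ $(n\geq1)$ of finite total dimension, on which $\zeta$ acts as $(-1)^n$, such that
\begin{equation}\label{eq:datum}
\sum v_n=1,\qquad \sum nv_n=-2,\qquad \sum n^2v_n=-2m,\qquad \prod\delta_n=\prod\delta_n^{\,n}=1 .
\end{equation}
Here $v_n:=\dim B_n-\dim F_n$, and $\delta_n$ is the character $\det B_n/\det F_n$.

For $g\in G$ choose eigenbases of the $B_n$ and $F_n$. Let the $j$th vector have degree $n_j$ and eigenvalue $\ex(a_j)$. Put $\ve_j=1$ if it lies in some $B_n$, and $\ve_j=-1$ otherwise. By (\ref{eq:datum}) we may arrange that $\sum\ve_ja_j=0$. Define
\begin{equation}\label{eq:Phi}
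\begin{split}
\Phi_g&:=\eta(\tau)^3\prod_j\theta(\tau,n_jz-a_j)^{-\ve_j}\\
&\phantom{:}=y\prod_{k>0}(1-q^k)^2\prod_j\left[(1-\ex(a_j)y^{-n_j}q^{k-1})(1-\ex(-a_j)y^{n_j}q^k)\right]^{-\ve_j},
\end{split}
\end{equation}
and set
\[
\psi_g:=-\Phi_g-\Phi_{g^{-1}},\qquad \kappa_g:=\tfrac12\sum_j\ve_ja_j^2,\qquad
P^{(k)}_g(t):=\prod_{k\mid n_j}(1-\ex(a_j)t^{n_j})^{-\ve_j}.
\]
We abbreviate $P^{(1)}_g$ to $P_g$. The coefficient of $q^0$ in $\Phi_g$ is then $yP_g(y^{-1})$.

\begin{lem}\label{lem:trans}
\begin{enumerate}
\item[(a)] $\Phi_g$ obeys the index $m$ elliptic transformation law. Also $\Phi_g(\tau,-z)=-\Phi_{g^{-1}}(\tau,z)$ and $\Phi_{\zeta g}(\tau,z)=-\Phi_g(\tau,z+\frac12)$.
\item[(b)] If $\gamma\in\Gamma_0(o(g))$ has bottom row $(c,d)$ then $\Phi_g|\gamma=\ex(cd\kappa_g)\Phi_{g^d}$.
\item[(c)] If $\alpha$ has denominator $k$ then the order of $\Phi_g$ at $z=\alpha\tau+\beta$ is the order of $P^{(k)}_g$ at $t=\ex(-\beta)$.
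\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from (\ref{eq:datum}), (\ref{eq:Phi}), the oddness of $\theta$, and the rule
\begin{equation}\label{eq:ell}
\theta(\tau,w+k\tau)=(-1)^kq^{-\frac{k^2}2}\ex(-kw)\theta(\tau,w),\qquad k\in\ZZ .
\end{equation}
For (b) recall that $\theta$ and $\eta^3$ have the same multiplier, which therefore cancels. Apart from the automorphy factors for weight and index, $\gamma$ turns $\theta(\tau,nz-a)$ into
\[
\ex\left(\tfrac12ca^2(c\tau+d)-cnaz\right)\theta(\tau,nz-ca\tau-da)=\ex\left(\tfrac12ca-\tfrac12cda^2\right)\theta(\tau,nz-da),
\]
where we have used $ca\in\ZZ$. Now take the product over $j$. Part (c) holds because $\theta(\tau,w)$ has simple zeros on $\ZZ\tau+\ZZ$ and no others.
\end{proof}

Growth is controlled by a twined version of the order function for theta blocks \cite{GSZ}. Let $b(x):=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part, and define
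\begin{equation}\label{eq:Delta}
\Delta_g(r):=2m\sum_j\ve_j\,b\left(\frac{n_jr}{2m}+a_j\right).
\end{equation}
Note that $\Delta_{g^{-1}}(r)=\Delta_g(-r)$ and $\Delta_{\zeta g}(r)=\Delta_g(r+m)$.

Put $m':=m$ if $\zeta=e$, and $m':=2m$ otherwise. We call $g$ \emph{good} if the following conditions hold.
\begin{enumerate}
\item[(G1)] $B_n=0$ for $n\geq m$, and the poles of $\Phi_g$ are simple and lie at $2m$-torsion points.
\item[(G2)] $\Delta_e(r)=-1$ for $r\equiv\pm1\bmod m'$, and $\Delta_e(r)\geq0$ for all other integers $r$.
\item[(G3)] $\Delta_{g^c}(r)\geq0$ for all $r\in\ZZ$ whenever $g^c\notin\{e,\zeta\}$.
\end{enumerate}
Let $n_g$ be the order of $g$ modulo $\langle\zeta\rangle$.

\begin{prop}\label{prop:growth}
If $g$ is good then $\psi_g$ has constant residues. The theta coefficients of $(\psi_g|\gamma)^F$ are $O(q^{-1/4m})$ for all $\gamma\in\SL_2(\ZZ)$, and are bounded if $\gamma\notin\Gamma_0(n_g)$. The theta coefficients $h_r$ of $\psi_g^F$ are bounded for $r\not\equiv\pm1\bmod m'$, and $h_{\pm1}=\mp2q^{-1/4m}+O(1)$.
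\end{prop}
\begin{proof}
Write $v=\Im(\tau)$. The function $\|\theta\|(\tau,w):=v^{1/4}e^{-\pi\Im(w)^2/v}|\theta(\tau,w)|$ is invariant under the Jacobi group, and $v^{1/4}|\eta|$ is modular invariant. So if $\gamma$ has bottom row $(c,d)$ then
\[
v^{\frac12}e^{-2\pi m\Im(z)^2/v}\,\big|(\Phi_g|\gamma)(\tau,z)\big|=v^{\frac34}|\eta|^3\prod_j\|\theta\|\big(\tau,n_jz-a_j(c\tau+d)\big)^{-\ve_j}.
\]
By the product formula, $\|\theta\|(\tau,x-\alpha\tau)\asymp v^{1/4}|q|^{\frac18-\frac12b(\alpha)}$ as $v\to\infty$. This is uniform for bounded complex $x$, provided the argument keeps a fixed distance from the zeros of $\theta$. Hence
\begin{equation}\label{eq:bound}
q^{\frac{r^2}{4m}}(\Phi_g|\gamma)\left(\tau,x-\tfrac r{2m}\tau\right)=O\left(|q|^{\Delta_{g^c}(r)/4m}\right)
\end{equation}
on the path in (\ref{eq:hr}), indented by small fixed semicircles where necessary. The same bound therefore holds for the $r$th theta coefficient of $(\Phi_g|\gamma)^F$. By Cauchy's formula it also holds for the residues on that line. With (G2) and (G3) this gives the stated bounds.

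If $\Delta_{g^c}(r)<0$ then $g^c\in\{e,\zeta\}$ and $r\equiv\pm1\bmod m$. A pole on such a line would require $B_n\neq0$ for some multiple $n$ of $m$, contrary to (G1). So each residue is a holomorphic modular function for a subgroup of finite index that is bounded at every cusp, and is thus constant.

Finally, the line for $r=1$ lies in the strip where (\ref{eq:Phi}) can be expanded by geometric series in $y^{-1}$ and $q$. There the coefficient of $q^0y$ in $\psi_g$ is $-2$. Since $\psi_g$ is odd in $z$, this also determines the principal part of $h_{-1}$.
\end{proof}

\subsection{Umbral Forms}

Let $X$ be a Niemeier root system with Coxeter number $m$. We regard $G^X$ as a group of permutations of the simple roots, and let $\zeta\in G^X$ be the image of $-1$. Set $\phi^X_g:=\sum_rH^X_{g,r}\theta_{m,r}$. For the root systems of Table \ref{tab:data} we use the following facts, taken from \cite[\S\S5,6]{MUM}, \cite[\S2 and \S B]{DGO} and \cite{CDH}.
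\begin{enumerate}
\item[(U1)] $H^X_{g,-r}=-H^X_{g,r}$, $H^X_{g^{-1}}=H^X_g$, and $H^X_{\zeta g,r}=(-1)^{r+1}H^X_{g,r}$.
\item[(U2)] If $g$ fixes a simple root then $\phi^X_g$ is a mock Jacobi form for $\Gamma_0(o(g))$ with trivial character.
\item[(U3)] $H^X_g$ is $O(q^{-1/4m})$ at the cusps that are $\Gamma_0(n_g)$-equivalent to $\infty$, and is bounded at the others. At $\infty$ we have $H^X_{g,1}=-2q^{-1/4m}+O(1)$, and $H^X_{g,r}$ is bounded for $r\not\equiv\pm1\bmod m'$.
\item[(U4)] A holomorphic Jacobi form of weight $1$ and index $m$ with the same level and multiplier as $\phi^X_g$ is zero, unless $X=A_8^3$ and $3\mid o(g)$. This is \cite[Theorem 3.1]{CDH}.
\end{enumerate}
If $X$ has a component of type $D$, let $\chi_g=\pm1$ be the sign of the permutation that $g$ induces on its simple roots. For $D_{10}E_7^2$ and $D_{16}E_8$ we have $\zeta=e$. In these cases the umbral module is described by the odd $r$ with $0<r\leq\frac m2$. The other components are given by the rule that the shadow obeys, namely
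\begin{equation}\label{eq:Dsym}
H^X_{g,m-r}=\chi_gH^X_{g,r}.
\end{equation}
The sign $\chi_g$ is sometimes suppressed in the literature, but it is needed for (U2).

The next argument is the one used for Rademacher sums in \cite[Corollary 3.2]{CDH}.

\begin{prop}\label{prop:ident}
Let $g$ be good for a datum for $G^X$. Suppose that $\psi_g$ and $\phi^X_g$ transform under $\Gamma_0(n_g)$ with the same character. If $\zeta=e$, suppose also that $\psi^F_g$ satisfies (\ref{eq:Dsym}). Then $\phi^X_g-\psi^F_g$ is a holomorphic Jacobi form for $\Gamma_0(n_g)$ with that character.
\end{prop}
\begin{proof}
By Proposition \ref{prop:growth} and (U3), the difference of the completions is a harmonic Maass form with cuspidal shadow and no pole at any cusp. By \cite[Proposition 3.5]{BF} its shadow is orthogonal to every cusp form, and so vanishes.
\end{proof}

We need two supplements to (U4).

\begin{lem}\label{lem:van}
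Let $\xi=\sum h_r\theta_{m,r}$ be a holomorphic Jacobi form of weight $1$ for $\Gamma_0(N)$.
\begin{enumerate}
\item[(a)] If $m\in\{6,10,18\}$ and $N$ is a power of $2$, then $h_r=0$ for odd $r$.
\item[(b)] Suppose $m=N=9$, that $\xi$ transforms under $\Gamma_0(3)$ with a character, and that $h_6$ has no constant term. Then $\xi=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $q^{D/4m}$ occurs in $h_r$, with $D>0$. Then $D\equiv-r^2\bmod 4m$. By the Serre--Stark theorem \cite{SS}, the square-free part of $D$ divides $2mN$. In (a) an odd $r$ forces this square-free part to be $7$ modulo $8$, whereas it can only be $1$, $3$ or $5$.

For (b), first suppose that a form $\xi$ for $\Gamma_0(3)$ has its components supported on $r$ of a single parity. Then it is an eigenvector for translation by $\frac12$. Applying $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$ shows that it is also an eigenvector for translation by $\frac\tau2$. That translation sends $\theta_{9,r}$ to $\theta_{9,r+9}$ and so reverses parity. Hence $\xi=0$.

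In general write $\xi=\xi'+\xi''$, where $\xi':=\frac13\sum_{k\bmod3}\xi(\tau,z+\frac k3)$ collects the components with $3\mid r$. Both summands transform under $\Gamma_0(3)$ as $\xi$ does. If $r$ is prime to $6$ then $D$ is prime to $6$, hence a square, which contradicts $D\equiv3\bmod4$. So $\xi''$ has only even components, and vanishes.

The form $\xi'$ is determined by $(h_3,h_6)$. The Wronskian of this pair is a holomorphic modular form of weight $3$ for $\Gamma_0(3)$ with a character. Its order at $\infty$ is at least $\frac34+1$, while the valence formula allows a total order of $1$. So $h_3$ and $h_6$ are linearly dependent. Their exponents differ modulo $1$, so one of them vanishes, and therefore $\xi'=0$.
\end{proof}

\section{Umbral Moonshine Modules}\label{sec:mod}

\subsection{Free Fields}\label{sec:free}

Table \ref{tab:data} specifies a datum for each of ten root systems. The symbol $\ell$ is the lambency, and $m$ is its first entry. The characters in the table are as follows.
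\begin{itemize}
\item For $\ell=5$ we identify $G^X=\GL_2(5)/\{\pm1\}$ with the group of pairs $(\sigma,u)$, where $\sigma\in S_5$, $u^4=1$ and $u^2=\sgn(\sigma)$. The standard representation of $S_5$ is written $\mathbf4$.
\item For $\ell=6$, $U$ is a faithful $2$-dimensional representation of $\GL_2(3)$.
\item For $\ell=9$, $S_3$ is the subgroup that permutes the components without diagram automorphisms. Its standard representation is $\mathbf2$, and $u$ is the non-trivial character of $G^X/S_3$.
\item In the other cases $u$ is a faithful character of the cyclic group $G^X$.
\end{itemize}
The conditions (\ref{eq:datum}) can be read off from the table.

\begin{table}[ht]
\centering\small
\caption{The data}\label{tab:data}
\begin{tabular}{lllll}\toprule
$\ell$&$X$&$G^X$&$\sum B_nt^n$&$\sum F_nt^n$\\\midrule
$5$&$A_4^6$&$\GL_2(5)/\{\pm1\}$&$u\mathbf4\,t$&$ut+u^2t^2+u^3t^3$\\
$6$&$A_5^4D_4$&$\GL_2(3)$&$Ut+t^2$&$Ut^3$\\
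$9$&$A_8^3$&$S_3\times\langle\zeta\rangle$&$u\mathbf2\,(t+t^3)$&$t^2+u\sgn\cdot(t^3+t^5)$\\
$10$&$A_9^2D_6$&$\ZZ/4$&$ut+t^2$&$ut^5$\\
$12$&$A_{11}D_7E_6$&$\ZZ/2$&$2t^2+ut^3$&$t^4+ut^5$\\
$16$&$A_{15}D_9$&$\ZZ/2$&$t^2+ut^3+t^4$&$ut^5+t^6$\\
$18$&$A_{17}E_7$&$\ZZ/2$&$t^2+ut^3$&$ut^7$\\
$25$&$A_{24}$&$\ZZ/2$&$ut^3+t^4+ut^5$&$t^6+t^8$\\
$18+9$&$D_{10}E_7^2$&$\ZZ/2$&$(1+u)t^2+t^6$&$t^4+ut^8$\\
$30+15$&$D_{16}E_8$&$1$&$t^2+t^6$&$t^{10}$\\\bottomrule
\end{tabular}
\end{table}

We use the Clifford module algebras $A(\mathfrak a)$ and the Weyl module algebras of \cite[\S2]{DO}, and denote the latter by $M(\mathfrak b)$. Let $\mathfrak e$ be a polarised $2$-dimensional orthogonal space with trivial $G^X$-action. Let $\mathfrak a_n:=F_n^*\oplus F_n$ and $\mathfrak b_n:=B_n^*\oplus B_n$ carry their natural symmetric and alternating forms, with $\mathfrak a_n^-=F_n$ and $\mathfrak b_n^-=B_n$. Define
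\[
W^X:=A(\mathfrak e)\otimes\bigotimes_nA(\mathfrak a_n)\otimes M(\mathfrak b_n),\qquad
W^X_\tw:=A(\mathfrak e)_\tw\otimes\bigotimes_nA(\mathfrak a_n)_\tw\otimes M(\mathfrak b_n)_\tw .
\]
Then $W^X$ is a vertex operator superalgebra of central charge $0$, and $W^X_\tw$ is a canonically twisted module for it. The group $G^X$ acts faithfully and compatibly on both.

Each tensor factor has a standard current. Let $J_{\mathfrak e}(0)$ be the zero mode of the current of $A(\mathfrak e)$. Let $J(0)$ be the sum of the zero modes of the other currents, where those of $A(\mathfrak a_n)$ and $M(\mathfrak b_n)$ are multiplied by $n$. Let $(-1)^F$ be the parity operator, and set
\[
\widetilde\psi^X_g:=-\tr\left((g+g^{-1})J_{\mathfrak e}(0)(-1)^Fy^{J(0)}q^{L(0)}\,\middle|\,W^X_\tw\right).
\]
Write $n_0$ for the largest $n$ with $B_n\neq0$.

\begin{thm}\label{thm:main}
Let $X$ be a root system in Table \ref{tab:data} and let $g\in G^X$. Then $\widetilde\psi^X_g$ is the expansion of $\psi_g$ in the domain $0<-n_0\Im(z)<\Im(\tau)$. The function $\psi_g$ is a meromorphic Jacobi form of weight $1$ and index $m$, with simple poles and constant residues, and
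\[
\psi_g^F=\sum_{r\bmod2m}H^X_{g,r}\theta_{m,r}.
\]
\end{thm}

The proof occupies the rest of this section. The factor $A(\mathfrak e)_\tw$, with $J_{\mathfrak e}(0)(-1)^F$ inserted, contributes $\prod(1-q^k)^2$ to the trace. Each eigenvector of $g$ contributes one bracket in (\ref{eq:Phi}). By (\ref{eq:datum}) the ground state has $L(0)=0$ and $J(0)=1$. This proves the first assertion.

By (U1) and Lemma \ref{lem:trans}(a), it suffices to prove the rest for one element from each family of conjugates of $g^{\pm1}$ and $\zeta g^{\pm1}$. Table \ref{tab:Delta} lists representatives, apart from three at $\ell=5$ that are treated in \S\ref{sec:5}.

\begin{table}[ht]
\centering\small
\caption{Poles and orders}\label{tab:Delta}
\begin{tabular}{llll}\toprule
$\ell$&$g$&poles&$\Delta_g(r)$ for $r=0,1,2,\dots$\\\midrule
$5$&$e$&1&$0,-1,0,3,4,5$\\
&$(2^21,-1)$&1&$0,1,2,1,2,5$\\
&$(4\,1,i)$&1,2&$0,2,1,1,2,0,1,4,4,1$\\
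&$(5,1)$&5&$8,3,0,1,0,1$\\\midrule
$6$&$e$&1,2&$0,-1,0,3,8,3,0$\\
&$\{1,-1\}$&1,2&$0,1,4,3,4,1,0$\\
&$\{\ex(\frac13),\ex(\frac23)\}$&1,2,3&$0,3,4,3,0,1,0$\\
&$\{i,-i\}$&1,2&$0,3,2,3,2,3,0$\\
&$\{\ex(\frac18),\ex(\frac38)\}$&1,2&$0,1,4,6,4,1,0,2,1,0,1,2$\\\midrule
$9$&$e$&1,3&$0,-1,0,3,4,1,0,7,8,9$\\
&$(12)$&1,3&$0,3,6,3,2,3,0,1,4,9$\\
&$(123)$&9&$16,7,0,1,0,1,4,5,0,1$\\\midrule
$10$&$e$&1,2&$0,-1,0,3,8,5,4,5,8,3,0$\\
&$u=i$&1,2&$0,1,4,9,6,5,6,9,4,1,0,5,2,1,2,5,2,1,2,5$\\\midrule
$12$&$e$&1,2,3&$0,-1,0,3,8,13,12,5,0,3,4,1,0$\\
$16$&$e$&1,2,4&$0,-1,0,3,8,15,16,9,0,1,4,7,8,9,4,1,0$\\
$18$&$e$&1,2,3&$0,-1,0,3,8,15,12,9,8,9,12,7,0,1,4,9,8,3,0$\\
$25$&$e$&1,5&$0,-1,0,3,8,15,24,23,20,11,0,1,4,$\\
&&&$5,4,5,8,11,12,11,0,1,4,9,16,25$\\\midrule
$18+9$&$e$&1,2,3,6&$0,-1,0,3,8,7,0,7,16,27$\\
&$u=-1$&1,2,3,6&$0,5,12,9,4,1,0,9,8,9$\\
$30+15$&$e$&1,2,3,6&$0,-1,0,3,8,15,24,15,8,3,0,11,24,19,16,15$\\\bottomrule
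\end{tabular}
\end{table}

In Table \ref{tab:Delta}, permutations at $\ell=5$ are named by cycle type, and elements at $\ell=6$ by their eigenvalues on $U$. The third column gives the orders of the roots of unity at which $P_g$ has a pole, and all these poles are simple. The last column is obtained by evaluating (\ref{eq:Delta}). The function $\Delta_g$ has period $m'$. We list a full period in the three rows where $g$ has non-real character values. In the other rows $\Delta_g$ is even, and we list $0\leq r\leq\frac12m'$.

\begin{lem}\label{lem:good}
Every element $g$ in Table \ref{tab:Delta} is good. The function $\psi_g$ transforms under $\Gamma_0(o(g))$ with trivial character, except that the character is $\ex(2cd/9)$ for $g=(123)$ at $\ell=9$.
\end{lem}
\begin{proof}
Up to conjugation, inversion and multiplication by $\zeta$, every power of a listed element is listed. So the last column gives (G2) and (G3).

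For (G1) we apply Lemma \ref{lem:trans}(c). The third column deals with $k=1$. For $k>1$, the function $P^{(k)}_g$ is a polynomial or equals $(1-t^n)^{-1}$ with $k\mid n\mid 2m$, apart from the following cases:
\begin{itemize}
\item $P^{(3)}_{(123)}=(1-t^3)/(1+t^3+t^6)$ at $\ell=9$;
\item $P^{(2)}_e=(1+t^2)/(1-t^2)$ at $\ell=12$;
\item $P^{(2)}_e=(1+t^2+t^4)/(1-t^4)$ at $\ell=16$;
\item $P^{(2)}_g=P_g$ at $\ell=18+9$ and $\ell=30+15$.
\end{itemize}
In each case $k\mid2m$, and the poles are simple and lie at $2m$th roots of unity.

If $d$ is prime to $o(g)$ then $g^d$ is conjugate to $g^{\pm1}$, so $\psi_{g^d}=\psi_g$. We have $\kappa_g=\frac15$ for $(5,1)$ and $\kappa_g=\frac29$ for $(123)$. In all other rows the non-trivial eigenvalues on $\bigoplus B_n$ and on $\bigoplus F_n$ coincide, so we may take $\kappa_g=0$. Now apply Lemma \ref{lem:trans}(b).
\end{proof}

Suppose that $\zeta\neq e$, and that $g$ is a listed element which fixes a simple root and has $o(g)=n_g$. Then Lemma \ref{lem:good}, (U2), Proposition \ref{prop:ident} and (U4) give $\psi^F_g=\phi^X_g$. This settles $\ell\in\{12,16,18,25\}$ completely. It also settles all four rows at $\ell=5$, the first three at $\ell=6$, the first two at $\ell=9$, and the first at $\ell=10$. We now treat the other classes.

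\subsection{Lambency $5$}\label{sec:5}

It remains to consider $(3\,1^2,1)$, $(2\,1^3,i)$ and $(3\,2,i)$. These classes meet the subgroup of order $24$ defined by $\sigma\in S_3\times S_2$. On this subgroup $\mathbf4$ contains the trivial representation, so $F_1$ cancels against a line in $B_1$. With $\omega=\ex(\frac13)$, the three remaining eigenvalues on $B_1$ are
\[
\{1,\omega,\omega^2\},\qquad\{i,i,-i\},\qquad\{i\omega,i\omega^2,-i\},
\]
respectively, and the eigenvalues on $F_2$ and $F_3$ are $u^2$ and $u^3$. The corresponding $P_g$ are $1-t^2$, $1+it-t^2$ and $1-2it-t^2$. So $\psi_g$ is holomorphic, and $\psi^F_g=\psi_g$.

Substituting these eigenvalues into (\ref{eq:Phi}) gives the theta quotients that specify $\phi^X_g$ for the classes 3A, 4AB and 12AB in \cite[\S B.3.4]{DGO}. For instance the first is $-2\eta(3\tau)\theta(\tau,2z)\theta(\tau,3z)/\theta(3\tau,3z)$. This comparison is the one made for the subgroup of order $24$ in \cite[\S4.4]{DO}.

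\subsection{Lambencies $6$ and $10$}

Let $g$ have order $4$ or $8$, and put $n=n_g$, so that $o(g)=2n$. Since $g$ fixes a simple root of the $D$ component, both $\phi^X_g$ and $\psi_g$ have trivial character on $\Gamma_0(2n)$. Since $\zeta g$ is conjugate to $g^{-1}$, the even components of $\phi^X_g$ and $\psi^F_g$ vanish.

We first compare shadows. Let $d_A$ be the number of components of type $A$. Then $\phi^X_e$ has shadow $d_AS_{m,r}+S^D_r$, where $S^D_r:=S_{m,r}+S_{m,m-r}$ for odd $r$ and $S^D_r:=0$ for even $r$. As $g$ fixes no component of type $A$, the shadow of $\phi^X_g$ is $S_{m,r}+\chi_gS_{m,m-r}$ for odd $r$ \cite[\S B.2]{DGO}. Here $\chi_g=\det(g|U)$ at $\ell=6$, and $\chi_g=u(g)^2$ at $\ell=10$.

The functions $\psi_e$ and $\psi_g$ have poles only at $2$-torsion points. By (\ref{eq:ell}), the ratio $\Phi_g/\Phi_e$ equals $1$ at $z=\frac12$, and equals $\chi_g$ at $z=\frac\tau2$ and $z=\frac{\tau+1}2$. Near $t=1$ we have $P_g\sim\frac12(1-t)^{-1}$ and $P_e\sim(\frac12+d_A)(1-t)^{-1}$. So $\psi_g$ has the same residue at $z=0$ as $\psi_e+d_A\mu_m$. We already know that $\psi^F_e=\phi^X_e$. The description of shadows in \S\ref{sec:fin} now shows that $\psi^F_g$ and $\phi^X_g$ have the same shadow.

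Thus $\xi:=\phi^X_g-\psi^F_g=\sum\xi_r\theta_{m,r}$ is a weak Jacobi form for $\Gamma_0(2n)$. This group has index $2$ in $\Gamma_0(n)$, and has exactly one cusp other than $\infty$ that is $\Gamma_0(n)$-equivalent to $\infty$. By Proposition \ref{prop:growth} and (U3), the $\xi_r$ can be unbounded only at that cusp. Their principal parts there are $c_rq^{-1/4m}$, where $c_{-r}=-c_r$, and $c_r=0$ unless $r\equiv\pm1,\pm(m-1)\bmod2m$.

The sums $\sum\xi_rS_{m,r}$ and $\sum\xi_rS^D_r$ are holomorphic modular forms of weight $2$ for $\Gamma_0(2n)$. Their constant terms at that cusp are $2c_1$ and $2(c_1+c_{m-1})$, and they vanish at all other cusps. The residue theorem gives $c_1=c_{m-1}=0$. So $\xi$ is a holomorphic Jacobi form, and it vanishes by Lemma \ref{lem:van}(a).

\subsection{Lambency $9$}

Let $g=(123)$. By \cite[\S2.1]{CDH}, the form $\phi^X_g$ has the same character on $\Gamma_0(3)$ as $\theta(3\tau,3z)^2\theta(3\tau,6z)/\eta(3\tau)$, and $H^X_{g,6}$ has constant term $1$. This character is that of $\eta(3\tau)^8$. It is trivial on $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and equals $\ex(\frac23)$ on $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$, so it agrees with $\ex(2cd/9)$. By Lemma \ref{lem:good}, Proposition \ref{prop:ident} and Lemma \ref{lem:van}(b), it suffices to show that the coefficient $h_6$ of $\psi^F_g$ has constant term $1$.

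On the line $z=x-\frac\tau3$ the product (\ref{eq:Phi}) gives
\[
\Phi_g=-y^6q\left(R(y^3q)+O(|q|^{1/3})\right),\qquad R(Y):=\frac{1-Y}{1+Y+Y^2}.
\]
Averaging over the two sides of the line in (\ref{eq:hr}), we find that $h_6$ tends to $R(0)+R(\infty)=1$, as required.

\subsection{Lambencies $18+9$ and $30+15$}

Here all degrees $n_j$ are even, so $\psi^F_g$ has only odd components. Also $\prod\delta_n^{n/2}(g)=\chi_g$, because the involution at $\ell=18+9$ exchanges the spinor nodes of $D_{10}$. So (\ref{eq:ell}) gives
\[
q^{\frac m4}y^m\Phi_g\left(\tau,z+\tfrac\tau2\right)=-\chi_g\Phi_g(\tau,z).
\]
It follows that $h_{r+m}=-\chi_gh_r$, which is equivalent to (\ref{eq:Dsym}). Every $g$ fixes a simple root, so Proposition \ref{prop:ident} applies. The resulting holomorphic form vanishes, by (U4) if $g=e$ and by Lemma \ref{lem:van}(a) otherwise. This completes the proof of Theorem \ref{thm:main}. \qed

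\section{Obstructions}\label{sec:nogo}

The constructions of \S\ref{sec:mod} and \cite{DO} come from data for which $\psi_e$ has simple poles with constant residues. So do those of \cite{CD}, once $z$ is replaced by $2z$. We show that no further open case can be reached in this way.

\begin{thm}\label{thm:nogo}
Let $X$ be $A_1^{24}$, $A_2^{12}$, $A_3^8$ or $E_6^4$. Then there is no datum for $G^X$ such that $\psi_e$ has simple poles, constant residues and finite part $\phi^X_e$. For $A_1^{24}$ and $E_6^4$ this is so even if no group action is required.
\end{thm}
\begin{proof}
Suppose there is such a datum. The proof of \cite[Theorem 2.6]{CD} uses its growth hypothesis only to make the residues constant. It therefore shows that the polar part of $\psi_e$ is $-\sum_{n|m}c_n\mu_m|\mathcal W_m(n)$ for some constants $c_n$, where $\mathcal W_m(n)$ is the Eichler--Zagier operator. The leading coefficient of the $r=1$ component of the shadow gives $c_1-c_m=d$, where $d$ is the number of components of $X$. Taking the coefficient of $q^0$ in $\psi_e$ we obtain
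\begin{equation}\label{eq:P}
P_e(t)=\prod_n(1-t^n)^{-v_n}=1-t^2+\frac t2\sum_{n|m}c_n\frac{1+t^n}{1-t^n}.
\end{equation}
All zeros of $P_e$ lie on the unit circle, and $P_e$ has a pole at $t=1$. Put $x=t+t^{-1}$ and $c=c_m$. In the next three cases, the polynomial $Q(x)$ must therefore have all its roots $x_i$ in the interval $[-2,2)$.

\smallskip\noindent\emph{The case $A_1^{24}$.} Here $(1-t^2)P_e=t^2Q(x)$ with $Q=x^2+(12+c)x+20+c$. Then $(1+x_1)(1+x_2)=Q(-1)=9$, which is impossible.

\smallskip\noindent\emph{The case $A_2^{12}$.} Here $(1-t^3)P_e=(1+t)t^2Q(x)$ with $Q=x^2+(5+c)x+4$. This forces $x_1=x_2=-2$, so $c=-1$ and $v_1=5$. But $2.M_{12}$ is perfect, so any representation on which $\zeta$ acts as $-1$ has even dimension. Hence $v_1$ is even, a contradiction.

\smallskip\noindent\emph{The case $A_3^8$.} Here $(1-t^4)P_e=t^3Q(x)$ with $Q=x^3+v_1x^2+(4+c)x-c$. The irreducible representations of $G^X$ with $\zeta=-1$ have dimension $8$ or $24$ \cite{UM}, so $8\mid v_1$. Since $|v_1|\leq6$ we get $v_1=0$. The three numbers $1-x_i\in(-1,3]$ then have sum $3$ and product $Q(1)=5$. If all are non-negative their product is at most $1$. If two are negative the third exceeds $3$. Both are impossible.

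\smallskip\noindent\emph{The case $E_6^4$.} The polar terms of $H^X_e$ are $\mp2q^{-1/48}$, in the components $r=\pm1,\pm7$. Consider $|q|^{12\alpha^2}\psi_e(\tau,z)$ on the line $z\in\RR-\alpha\tau$, with $12\alpha\notin\ZZ$. The polar part of $\psi_e$ and the non-polar terms of $H^X_e$ contribute bounded quantities. It follows that $\Phi_e\sim y$ for $0<\alpha<\frac1{12}$, and $\Phi_e\sim qy^7$ for $\frac14<\alpha<\frac13$. On the other hand, for generic $\alpha$ the product gives
\[
\Phi_e\sim y\prod_n\left((-1)^{k_n}q^{k_n(k_n+1)/2}y^{nk_n}\right)^{-v_n},\qquad k_n:=\lfloor n\alpha\rfloor .
\]
The exponent of $y$ cannot jump inside either interval. The first interval gives $v_n=0$ for $n>12$. The points $\frac27,\frac3{10},\frac3{11}$ of the second then give $v_7=v_{10}=v_{11}=0$. Comparing the monomials on the second interval yields
\begin{gather*}
4v_4+5v_5+6v_6+16v_8+18v_9+36v_{12}=-6,\qquad v_4+v_5+v_6+3v_8+3v_9+6v_{12}=-1,\\
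v_4+v_5+v_6+v_{12}\equiv0\bmod2 .
\end{gather*}
We also have $0=\Delta_e(7)-\Delta_e(1)=4v_1+4v_2+2v_5$. Put $s:=v_4+v_8$. Combining these equations with (\ref{eq:datum}) gives
\begin{gather*}
v_5=-2s,\qquad v_1+v_2=s,\qquad v_6=s-1-2v_8-3v_9-6v_{12},\\
v_1=2-s-2v_8-3v_9-9v_{12}.
\end{gather*}
The poles of $\psi_e$ are simple and lie at $12$-torsion points. Hence $v_5,v_8,v_9\leq0$ and $s+v_{12}\leq1$, and in particular $s\geq0$. The coefficient of $t^2$ in (\ref{eq:P}) gives $\frac12v_1(v_1-1)+s=3+c$.

Suppose $v_{12}\leq0$. Then there is no pole of exact order $12$ in the torsion group, so $c=0$, and thus $s\leq3$ and $v_1\leq3$. The formula for $v_1$ forces $v_{12}=0$, whence $s\leq1$. The value $s=1$ would require $v_1(v_1-1)=4$. The value $s=0$ would require $v_1=3$ and $2v_8+3v_9=-1$. Neither is possible.

So $v_{12}=1$ and $s=v_5=0$. The residue at $z=\frac1{12}$ is constant, so its coefficient of $q$ vanishes. This says that $\sum v_n\cos(\pi n/6)=1$, and rationality forces $v_1=v_5=0$. Then $2v_8+3v_9=-7$, so $(v_8,v_9)=(-2,-1)$, $v_4=2$ and $v_6=0$. This violates the parity condition.
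\end{proof}

\section{Discussion}\label{sec:disc}

\noindent{\em Mock Modular Forms as Traces}\smallskip

For $0<r<2m/n_0$ the path in (\ref{eq:hr}) lies in the domain of Theorem \ref{thm:main}. For these $r$ we therefore have
\[
H^X_{g,r}=-\tr\left((g+g^{-1})J_{\mathfrak e}(0)(-1)^Fq^{L(0)-\frac{r^2}{4m}}\,\middle|\,W^X_{\tw,r}\right),
\]
where $W^X_{\tw,r}$ is the eigenspace on which $J(0)=r$. For $A_4^6$, $A_5^4D_4$ and $A_9^2D_6$ this covers all $0<r<m$. In the other cases, larger $r$ require finitely many bosonic factors in (\ref{eq:Phi}) to be expanded in the opposite direction, which amounts to applying spectral flow to the Weyl modules. As in \cite{DO,CD} these are supertraces, so they do not by themselves exhibit the positivity of multiplicities proved in \cite{DGO}.

\medskip\noindent{\em Relation to Glue Codes}\smallskip

The glue code of $A_4^6$ is a $3$-dimensional module for $G^X$ over $\mathbb F_5$, and it does not lift to characteristic zero. The virtual module $B_1-F_1=u(\mathbf4-1)$ reduces modulo $5$ to this code or its dual, and serves as a substitute for a lift. The cost is that $\psi_g$ acquires poles at $5$-torsion points when $5\mid o(g)$. It would be interesting to know whether the Golay codes can play a similar role for $A_1^{24}$ and $A_2^{12}$. By Theorem \ref{thm:nogo}, such a construction would have to go beyond the class considered here, for example by using orbifolds as in \cite{ACH}.

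\end{document}
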